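\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}

\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Rem}{\operatorname{Rem}}
\newcommand{\Tr}{\operatorname{Trunc}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\numberwithin{equation}{section}

\begin{document}
\title{Logarithmic growth filtrations for $(\varphi,\nabla)$-modules\\ over an arbitrary $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S. Ohkubo proved the conjecture of B. Chiarellotto and N. Tsuzuki comparing the log-growth filtration of a $(\varphi,\nabla)$-module over the bounded Robba ring with the Frobenius slope filtration. His theorem has three hypotheses: the module is pure of bounded quotient, it is unipotent, and the coefficient field is discretely valued. We determine the order of growth of every solution without any of them. In particular, the comparison holds over every complete $p$-adic field, and so does Dwork's semicontinuity conjecture. In contrast, we prove that the right continuity of the log-growth filtration, which is part of the same conjecture, holds for all modules if and only if the field is discretely valued.
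\end{abstract}

\tableofcontents

\section*{Introduction}

Dwork \cite{Dw} found that the solutions of a solvable $p$-adic differential equation grow at most like a power of a logarithm, and that in geometric examples the exponents are Frobenius slopes. Chiarellotto and Tsuzuki \cite{CT,CT2} turned this observation into a conjecture with two parts. The first says that the log-growth filtration is right continuous with rational breaks. The second identifies it with a shifted Frobenius slope filtration when the module is pure of bounded quotient. Ohkubo proved the first part in \cite{Ohk1} and the second in \cite{Ohk2}.

These works assume that the coefficient field is discretely valued. The bounded Robba ring is then a field, and the proof in \cite{Ohk2} rests on de Jong's reverse filtration \cite{dJ} over an extension of this field. Over $\mathbb{C}_p$, a bounded function can have infinitely many zeros, and that method is not available. We give a method which works over every field and for every module. It turns out that the two parts of the conjecture behave differently.

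Let $K$ be any complete non-archimedean field of characteristic $(0,p)$, with $|p|=p^{-1}$. Let $q$ be a power of $p$ and $\varphi_K$ any isometric endomorphism of $K$. Put $|\sum a_it^i|_r=\sup|a_i|e^{-ri}$. Let $\R$ be the Robba ring, $\R^{\bd}$ its subring of bounded series, and $\R_{\log}=\R[\log t]$. Let $\E$ be the completion of $\Frac\R^{\bd}$ for $|\cdot|_0$, which is the Amice ring when $K$ is discretely valued. We extend $\varphi_K$ to these rings by choosing $\varphi(t)\in\R^{\bd}$ with $|\varphi(t)-t^q|_0<1$.

Let $M$ be a $(\varphi,\nabla)$-module over $\R^{\bd}$. To allow non-unipotent $M$, we fix a $(\varphi,\nabla)$-module $D$ over $\R^{\bd}$ with $D_{\E}$ pure of slope $0$, and put
\[
\Sol(M)=\mathrm{Hom}^{\nabla}_{\R^{\bd}}(M,D\otimes\R_{\log}).
\]
The choice $D=\R^{\bd}$ gives the solution space of \cite{Ohk2}. If $K$ is discretely valued with perfect residue field and $\varphi_K$ lifts the $q$-power map, then every $M$ acquires a full set of solutions when $D$ is a suitable finite unramified extension of $\R^{\bd}$. This is the $p$-adic local monodromy theorem of Andr\'e, Kedlaya and Mebkhout \cite[Theorem 20.1.4]{pde}.

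Write $f\in\Sol(M)$ as $\sum f_i(\log t)^i$, and put $|f|_r=\max_ir^{-i}|f_i|_r$, using bases of $M$ and $D$. The {\it log-growth filtration} is
\[
\Sol_{\lambda}(M)=\{f\in\Sol(M);\ |f|_r=O(r^{-\lambda})\text{ as }r\to0\}.
\]
The space $\Sol(M)$ is a $\varphi$-module over $K$, so it also has a Frobenius slope filtration $S_{\bullet}$. Let $\tau:\E\to\E[\![z]\!]_0$, $f(t)\mapsto f(t+z)$, be the Taylor expansion at the generic point. One calls $M$ {\it pure of bounded quotient} (PBQ) if the bounded solutions of $\tau^*M_{\E}$ form a pure $\varphi$-module over $\E$.

\begin{theorem}\label{A}
Let $K$ and $D$ be arbitrary, and let $\lambda_{\max}$ be the largest slope of $M_{\E}$. If $M$ is PBQ, then
\[
\Sol_{\lambda}(M)=S_{\lambda-\lambda_{\max}}(\Sol(M))\quad\text{for all }\lambda\in\mathbb{R}.
\]
\end{theorem}

This contains the main theorem of \cite{Ohk2} (Theorem 7.6 (ii) there), as well as the extension to quasi-unipotent modules proposed in \cite[Remark 7.8]{Ohk2}.

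Our main result drops the PBQ hypothesis too. For $s\in\mathbb{R}$, let $P^s(M_{\E})$ be the smallest $(\varphi,\nabla)$-submodule of $M_{\E}$ whose quotient has slopes $\le s$. In the setting of \cite{CT2}, this is the PBQ filtration, indexed by slopes. Put
\[
\R_{0+}=\{f\in\R;\ |f|_r=O(r^{-\varepsilon})\text{ for all }\varepsilon>0\}.
\]
We also consider the following condition on $M$.
\begin{enumerate}
\item[(F)] In some basis, the matrix of $\varphi$ has its entries in a $\varphi$-stable subfield of $\R^{\bd}$.
\end{enumerate}
It always holds if $K$ is discretely valued. It holds over any $K$ if $\varphi(t)$ and the entries of the matrix are analytic elements, that is, uniform limits of rational functions on an annulus $e^{-\rho}\le|t|<1$.

\begin{theorem}[Main Theorem]\label{B}
Let $K$, $D$ and $M$ be arbitrary, with $\varphi_K$ bijective.
\begin{enumerate}
\item[(i)] There is a unique $(\varphi,\nabla)$-stable subspace $P^s(M)\subset M\otimes\Frac\R$ which tends to $P^s(M_{\E})$ at the boundary (Definition \ref{dfn:tend}). It is defined over $\Frac\R_{0+}$, and over $\Frac\R^{\bd}$ under {\rm(F)}.
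\item[(ii)] Every non-zero $f\in\Sol(M)$ satisfies $|f|_r=r^{-\lambda(f)+o(1)}$ for some $\lambda(f)\in\mathbb{R}$. If $\Sol^s(M)$ denotes the space of solutions vanishing on $P^s(M)$, then
\[
\bigcap_{\lambda'>\lambda}\Sol_{\lambda'}(M)=\sum_{s\in\mathbb{R}}S_{\lambda-s}(\Sol^s(M)).
\]
\item[(iii)] Under {\rm(F)}, $r^{\lambda(f)}|f|_r$ stays between two positive constants as $r\to0$. Hence the space in (ii) is $\Sol_{\lambda}(M)$.
\end{enumerate}
\end{theorem}

One can always make $\varphi_K$ bijective by enlarging $K$ (Remark \ref{rem:bc}). For discretely valued $K$, the descent of the PBQ filtration is due to Chiarellotto--Tsuzuki \cite{CT2} and Ohkubo \cite[\S12]{Ohk2}; see also \cite{Tsu}. If moreover $M$ is unipotent, the formula for $\Sol_{\lambda}(M)$ can be extracted from \cite[\S12]{Ohk2}. Our proofs use none of these results.

Part (iii) is false without (F), as soon as the valuation is not discrete.

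\begin{theorem}\label{C}
Assume that $K$ is not discretely valued and that $\varphi(t)=t^q$. There is a $(\varphi,\nabla)$-module $M$ of rank $3$ over $K[\![t]\!]_0$ with an unbounded solution which has log-growth $\varepsilon$ for every $\varepsilon>0$. Moreover, every real number in $(0,1/2)$ is a break of the log-growth filtration of a module of rank $2$.
\end{theorem}

Thus the second part of the Chiarellotto--Tsuzuki conjecture holds over every field, while the first part characterizes discretely valued fields.

\subsection*{Structure of part I}

In \S\ref{sec:prelim} we collect facts on the Robba ring and on slopes. In \S\ref{sec:exp} we study the iterates of $\varphi$ at a fixed radius. We prove Theorem \ref{B} (i) in \S\ref{sec:descent}, and the rest of Theorems \ref{A} and \ref{B} in \S\ref{sec:proof}.

\subsection*{Strategy of proof}

Step 1 (exponents): For a vector $x$ of $M^{\vee}$ at radius $r$, the norm $|\varphi^nx|_{r/q^n}$ grows like $q^{n\chi(x)}$, where $\chi(x)$ is a slope of $M_{\E}$. This is a non-archimedean form of the classical Poincar\'e--Perron theory of difference equations. Related estimates for scalar Frobenius equations appear in \cite{CT,Nak,Ohk1}. We obtain a filtration at each radius, including the boundary $r=0$.

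Step 2 (constancy of the ranks): Iterating Dwork's operator $\psi$ gives bounded linear forms which compute these norms. Their determinants are logarithmically convex in $r$. As in the transfer theorems of Dwork and Christol, this carries information inward from the boundary.

Step 3 (descent): A Montel-type limit of these forms shows that the filtration is analytic in $t$. This step replaces the reverse filtration. The growth of a solution is then read off from its exponent and its Frobenius slope.

\subsection*{Structure of part II}

In \S\ref{sec:Dwork} we prove Dwork's semicontinuity conjecture over every field. The {\it log-growth Newton polygon} starts at the origin, and its slopes are the breaks of $\Sol_{\bullet}$ with their multiplicities.

\begin{theorem}\label{Dthm}
Let $K$ be arbitrary and $D=\R^{\bd}$, and assume $\dim_K\Sol(M)=\operatorname{rank}M$. Then the log-growth Newton polygon of $M$ lies on or above that of $\tau^*M_{\E}$, and the two have the same endpoints.
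\end{theorem}

For discretely valued $K$ this is \cite[\S13]{Ohk2}. Andr\'e \cite{And} proved a version without Frobenius structure, in which only the right endpoints are matched. In \S\ref{sec:counter} we prove Theorem \ref{C}.

\subsection*{Notation and terminology}
\begin{enumerate}
\item[(1)] We write $X\ll Y$ if $X\le CY$, with $C$ independent of those integers, radii and vectors which have not been fixed. We write $X\asymp Y$ if $X\ll Y\ll X$. The subscript in $K[\![t]\!]_0$ means bounded coefficients.
\item[(2)] A $\varphi$-module is finite free. In coordinates, its Frobenius is $x\mapsto A\varphi(x)$ with $A$ invertible. We put $A_n=A\varphi(A)\cdots\varphi^{n-1}(A)$. A $(\varphi,\nabla)$-module has in addition a connection commuting with $\varphi$. We write $\partial$ for the action of $t\,d/dt$.
\item[(3)] The field of constants of $\Frac\R_{\log}$ is $K$, because $dt/t$ has no meromorphic primitive. Hence $K$-linearly independent horizontal sections stay independent over $\Frac\R_{\log}$. This is why $\Sol(M)$ is a $\varphi$-module of finite dimension.
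\end{enumerate}

\part{The comparison theorem}

\section{The Robba ring and Frobenius slopes}\label{sec:prelim}

\subsection{The Robba ring}

Let $\R^{\rho}$ be the ring of analytic functions on $e^{-\rho}\le|t|<1$, and $\R^{\bd,\rho}=\R^{\rho}\cap\R^{\bd}$. For $0\ne f\in\R^{\rho}$, the function $\log|f|_r$ is convex and bounded below on $(0,\rho]$. If $f$ is bounded, it is convex and continuous on $[0,\rho]$.

For $r>0$, let $F_r$ be the completion of $K(t)$ for $|\cdot|_r$. It contains $\R^r$. Put $F_0=\E$. We have $|\partial f|_r\le|f|_r$ on $F_r$. We always take $\rho$ so small that the given matrices are defined for $r\le\rho$, and that $|\varphi(t)/t^q-1|_r\le c<1$ on $[0,\rho]$. Then $\varphi$ is an isometry $F_r\to F_{r/q}$ for $r\in[0,\rho]$.

\begin{lem}\label{lem:orth}
Assume that $\varphi_K$ is bijective. The elements $t_j=\prod_{i<n}\varphi^i(t)^{j_i}$, for $j\in\{0,\dots,q-1\}^n$, form a basis of $\R^{\bd,\rho/q^n}$ over $\varphi^n(\R^{\bd,\rho})$. For $r\in[0,\rho]$ and $f_j\in F_r$,
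\[
\Big|\sum_jt_j\varphi^n(f_j)\Big|_{r/q^n}=\max_j|t_j|_{r/q^n}|f_j|_r\asymp\max_j|f_j|_r.
\]
\end{lem}
\begin{proof}
We have $e^{-r}\le|t_j|_{r/q^n}\le1$. For the rest we may assume $n=1$, by induction. For $\varphi(t)=t^q$ and $f_j\in\R^{\bd,\rho}$ the assertions are clear. In general, $|\varphi(t)^i-t^{qi}|_{r/q}\le c|t^{qi}|_{r/q}$ for all $i\in\mathbb{Z}$. So the map $(f_j)\mapsto\sum t^j\varphi(f_j)$ differs from the one for $t^q$ by a map of relative norm at most $c$, at every radius. It therefore satisfies the same norm identity. It is bijective because $\R^{\bd,\rho}$ is complete for $\max\{|\cdot|_0,|\cdot|_{\rho}\}$. The identity passes to $F_r$ by clearing denominators and completing.
\end{proof}

\subsection{Frobenius slopes}

Let $F$ be a complete field with an isometric endomorphism $\varphi$. We use the following facts from \cite[\S14.4]{pde}, which do not require a discrete valuation. A $\varphi$-module over $F$ has an increasing filtration $S_{\bullet}$ with pure graded pieces. We normalize slopes so that $A=(q)$ has slope $1$. The filtration is functorial and exact, commutes with extension of $F$, and splits uniquely if $\varphi$ is bijective. Slopes add under tensor products and change sign under duality. An irreducible module is presented by a twisted polynomial whose Newton polygon has a single slope.

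A {\it weighted basis} is a basis $(e_i)$ together with a norm $|\sum x_ie_i|=\max\omega_i|x_i|$, where $\omega_i>0$. Matrices then get the operator norm.

\begin{lem}\label{lem:block}
Let $W$ be a $\varphi$-module over $F$ and $\delta>0$. In a suitable weighted basis, the matrix of $\varphi$ is $\bigoplus_s\Delta_s+\Theta$, where $-s$ runs over the slopes, $|\Delta_s^{\pm1}|=q^{\pm s}$ and $|\Theta|<\delta$. Every sufficiently close basis has the same property.

In particular, $|A_n|\ll q^{-n\mu}$ if $\mu$ is the smallest slope, and $|A_n^{-1}|\ll q^{n\mu}$ if $W$ is pure of slope $\mu$.
\end{lem}
\begin{proof}
If $W$ is irreducible of slope $-s$, take $v\ne0$ and the basis $(\varphi^iv)$ with weights $q^{si}$. In general, a Jordan--H\"older series gives a block triangular matrix. Rescaling the weights block by block makes the off-diagonal part small. The conditions are open. For the last assertions, take $\delta<q^s$ for all $s$.
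\end{proof}

The next bound has no loss in the exponent, even when $K$ is not discretely valued.

\begin{lem}\label{lem:upper}
Let $A$ be the matrix of a $\varphi$-module over $\R^{\bd}$ whose smallest slope over $\E$ is $\mu$. Then $|A_n|_{r/q^n}\ll q^{-n\mu}$ for $r\in[0,\rho]$.
\end{lem}
\begin{proof}
The functions $u_n(r)=\log(q^{n\mu}|A_n|_{r/q^n})$ are convex on $[0,\rho]$, and $u_n(0)\le C$ by Lemma \ref{lem:block}. The identity $A\varphi(A_n)=A_n\varphi^n(A)$, read at the radius $\rho/q^{n+1}$, gives $u_n(\rho)\le u_n(\rho/q)+C'$. By convexity, $u_n(\rho/q)\le(1-1/q)C+u_n(\rho)/q$. Hence $u_n(\rho)$ is bounded above, and so is $u_n$ on $[0,\rho]$.
\end{proof}

\begin{lem}[{Slope criterion, cf. \cite[Proposition 8.1]{Ohk2}}]\label{lem:criterion}
If $M$ is PBQ, then $P^s(M_{\E})=M_{\E}$ for all $s<\lambda_{\max}$.
\end{lem}
\begin{proof}
Two facts from \cite[\S6]{CT} hold over any $K$, as we now check. Let $W$ be a $(\varphi,\nabla)$-module over $\E$.

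First, $S_{\mu}(W)$ is stable under $\nabla$. Indeed, $\nabla$ induces a morphism of $\varphi$-modules $S_{\mu}(W)\to(W/S_{\mu}(W))dt$, and the target has slopes $>\mu$.

Second, if $W$ is pure, then the horizontal sections of $\tau^*W$ are bounded. Let $Y$ be the fundamental matrix with $Y(0)=1$. It converges on a small disc and satisfies $Y=\tau(A_n)\varphi^n(Y)A_n^{-1}$. The series $\varphi(z)=\tau(\varphi(t))-\varphi(t)$ vanishes at $0$, and $|\varphi(z)-z^q|_0<1$. Hence $\varphi^n(Y)\to1$ on that disc. So the coefficients of $Y$ are bounded by $\sup_n|A_n||A_n^{-1}|$, which is finite by Lemma \ref{lem:block}.

By the first fact, the largest slope of any non-zero quotient of $M_{\E}$ is the slope $\mu$ of a pure quotient. By the second, applied to the dual, $-\mu$ is a slope of the space of bounded solutions of $\tau^*M_{\E}$. This space is pure, so $\mu$ is always $\lambda_{\max}$.
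\end{proof}

\begin{rem}[base change of coefficients]\label{rem:bc}
Let $K'/K$ be a complete extension, and let $c_1,\dots,c_k\in K'$ be linearly independent over $K$. Then $|\sum c_if_i|_r\asymp\max|f_i|_r$ for series $f_i$ over $K$, since all norms on $K^k$ are equivalent. So growth filtrations commute with extension of coefficients, also on the generic disc. In particular, such an extension preserves PBQ. Taking for $K'$ the completion of $\varinjlim_{\varphi_K}K$ makes $\varphi_K$ bijective.
\end{rem}

\section{Frobenius exponents}\label{sec:exp}

In this section and the next, $\varphi_K$ is bijective. Let $d$ be the rank of $M$ and $\Sigma$ the set of slopes of $M_{\E}$. Put $N=M^{\vee}$ and $N_r=N\otimes F_r$. We fix dual bases of $M$ and $N$, which define norms $|\cdot|_r$. For $r\in[0,\rho]$ and $x\in N_r$, put
\[
\|x\|_{n,r}=|\varphi^nx|_{r/q^n}.
\]
Since the matrix of $\varphi$ and its inverse are bounded,
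\begin{equation}\label{eq:shift}
\|\varphi x\|_{n,r/q}=\|x\|_{n+1,r}\asymp\|x\|_{n,r}.
\end{equation}

\begin{lem}\label{lem:Perron}
There is $\delta>0$, depending only on $q$ and $\Sigma$, with the following property. Let $T_n=\Delta_n+\Theta_n$, $n\ge0$, be matrices over a complete field, in a weighted basis. Assume that $\Delta_n=\bigoplus_{s\in\Sigma}\Delta_{n,s}$ for a fixed block decomposition, and that
\[
|\Delta_{n,s}^{\pm1}|\le q^{\pm s}e^{\varepsilon_n},\qquad0\le\varepsilon_n\le\delta,\qquad|\Theta_n|\le\delta.
\]
Then $T_nH_n=H_{n+1}\Delta'_n$, where the $H_n$ are isometries and the $\Delta'_n$ are block diagonal with the same bounds as the $\Delta_n$.
\end{lem}
\begin{proof}
We look for $H_n=1+X_n$ and $\Delta'_n=\Delta_n+Y_n$, with $X_n$ off-diagonal and $Y_n$ block diagonal. The equation is
\[
Y_n+X_{n+1}\Delta_n-\Delta_nX_n=\Theta_n+\Theta_nX_n-X_{n+1}Y_n.
\]
First replace the right side by a given bounded sequence $(R_n)$. The diagonal blocks determine $Y_n$. In the block $(s,s')$, we solve
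\[
\begin{cases}
X_{n+1}=(R_n+\Delta_{n,s}X_n)\Delta_{n,s'}^{-1},\quad X_0=0&\text{if }s<s',\\
X_n=\Delta_{n,s}^{-1}(X_{n+1}\Delta_{n,s'}-R_n)&\text{if }s>s'.
\end{cases}
\]
For small $\delta$, both recursions are contractions on bounded sequences. So the left side has a right inverse of norm at most some $c\ge1$ depending only on $q$ and $\Sigma$. If $c^2\delta<1$, the contraction principle solves the original equation with $|X_n|,|Y_n|\le c\delta$. For small $\delta$, adding $Y_n$ does not affect the bounds.
\end{proof}

\begin{construction}\label{const}
Apply Lemma \ref{lem:block} to $N_0$ with this $\delta$, choosing the basis in $N\otimes\Frac\R^{\bd}$. After shrinking $\rho$, the weighted norms on the $N_r$ are uniformly equivalent to $|\cdot|_r$, and
\[
|\Theta|_r\le\delta,\qquad|\Delta_s^{\pm1}|_r\le q^{\pm s}e^{\varepsilon(r)}\qquad(0\le r\le\rho).
\]
Here $\varepsilon$ is non-decreasing, $0\le\varepsilon\le\delta$, and $\varepsilon(r)\to0$ as $r\to0$.

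Under (F), apply Lemma \ref{lem:block} over the closure of the given subfield, and choose the basis over the subfield itself. The non-zero entries $a$ of $\Delta_s^{\pm1}$ are then units of $\R^{\bd}$. So $\log|a|_r$ is both convex and concave near $0$, and we may take $\varepsilon(r)=O(r)$. Put
\[
\Lambda_n=\exp\sum_{0\le j<n}\varepsilon(\rho/q^j).
\]
Then $\Lambda_{n+1}/\Lambda_n\to1$, and $\Lambda_n$ is bounded under (F).

Fix $r\in[0,\rho]$. Let $L$ be the completion of the direct limit of $F_r\to F_{r/q}\to\cdots$ along $\varphi$. Let $T_n$ be the matrix of $\varphi$ over the term $F_{r/q^{n+1}}$, viewed over $L$. Then $\varphi^nx$ has image $T_{n-1}\cdots T_0x$ in $L^d$. Apply Lemma \ref{lem:Perron}. For $s\in\Sigma$, let $\nu_s(x)$ be the norm of the projection of $H_0^{-1}x$ to the blocks of index $\ge s$. These are seminorms on $N_r$, with $\nu_s(x)\ll|x|_r$, and
\begin{equation}\label{eq:exp}
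\Lambda_n^{-1}\max_{s\in\Sigma}q^{ns}\nu_s(x)\ll\|x\|_{n,r}\ll\Lambda_n\max_{s\in\Sigma}q^{ns}\nu_s(x)
\end{equation}
uniformly in $n$, $r$ and $x$.
\end{construction}

\begin{dfn}
The {\it exponent} of $x\in N_r$ is $\chi(x)=\lim_nn^{-1}\log_q\|x\|_{n,r}$. By (\ref{eq:exp}), it lies in $\Sigma$ if $x\ne0$, and $\ker\nu_s=\{\chi<s\}$. For $s\in\mathbb{R}$, put
\[
Z_r^s=\{x\in N_r;\ \chi(\partial^ix)\le s\text{ for }0\le i\le d\}.
\]
For an increasing filtration, a superscript $<s$ denotes the union of the steps of index less than $s$.
\end{dfn}

The space $Z^s_r$ is the largest $\partial$-stable subspace on which $\chi\le s$, since the descending chain obtained by imposing the conditions one at a time stops within $d$ steps. By (\ref{eq:shift}), $\varphi(Z_r^s)\subset Z_{r/q}^s$. On a $\varphi$-submodule of $N_0$, the maximum of $\chi$ is minus the smallest slope. Hence
\[
Z_0^s=P^s(M_{\E})^{\perp}.
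\]

Put $\|x\|^{\nabla}_{n,r}=\max_{i\le d}\|\partial^ix\|_{n,r}$ and $\nu_s^{\nabla}(x)=\max_{i\le d}\nu_s(\partial^ix)$. These are $F_r$-seminorms, by the Leibniz rule and $|\partial f|_r\le|f|_r$. They satisfy (\ref{eq:exp}) and $\nu^{\nabla}_s(x)\ll|x|_r$, and $\ker\nu^{\nabla}_s=Z_r^{<s}$.

\begin{lem}\label{lem:forms}
There are finite subsets $\mathcal{L}_n$ and $\mathcal{L}_n^{\nabla}$ of $M$, with coordinates in $\R^{\bd,\rho}$, such that
\[
\|x\|_{n,r}\asymp\max_{\ell\in\mathcal{L}_n}|\ell(x)|_r,\qquad\|x\|^{\nabla}_{n,r}\asymp\max_{\ell\in\mathcal{L}^{\nabla}_n}|\ell(x)|_r\qquad(0\le r\le\rho,\ x\in N_r).
\]
\end{lem}
\begin{proof}
Let $A$ be the matrix of $\varphi$ on $N$. Write $A_n=\sum_jt_j\varphi^n(A_{n,j})$ by Lemma \ref{lem:orth}, so that $A_n\varphi^n(x)=\sum_jt_j\varphi^n(A_{n,j}x)$. Take for $\mathcal{L}_n$ the set of rows of the $A_{n,j}$. By the Leibniz rule, $\mathcal{L}_n^{\nabla}=\{\partial^i\ell;\ \ell\in\mathcal{L}_n,\ i\le d\}$ has the second property.
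\end{proof}

\section{Descent of the PBQ filtration}\label{sec:descent}

\subsection{Boundary values}

A subspace $W\subset N\otimes\Frac\R$ defines subspaces $W_r\subset N_r$ for all small $r>0$.

\begin{dfn}\label{dfn:tend}
An element $y\in\Frac\R$ {\it tends to} $y_0\in\E$ if, for every $\varepsilon>0$, there is $a\in\Frac\R^{\bd}$ such that $|y_0-a|_0<\varepsilon$, and $|y-a|_r<\varepsilon$ for all small $r$. A subspace over $\Frac\R$ {\it tends to} a subspace over $\E$ if some basis of the first tends, coordinate by coordinate, to a basis of the second.
\end{dfn}

Then $|y|_r\to|y_0|_0$. These limits are compatible with $\varphi$, with sums and products, and with division by elements with non-zero limit. Hence they are compatible with echelon bases, annihilators and exterior products.

\begin{lem}\label{lem:tend}
Let $W\subset N\otimes\Frac\R$ be $\varphi$-stable and tend to a $\varphi$-submodule $W_0\subset N_0$ with slopes $\ge-s$. Then $\chi\le s$ on $W_r$ for small $r$.
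\end{lem}
\begin{proof}
Choose $s'>s$ such that $(s,s']$ does not meet $\Sigma$. Choose $n\ge1$ such that $\|w\|_{n,0}<q^{ns'}$ for the vectors $w$ of a reduced echelon basis of $W_0$. For small $r$, the same bound holds for the corresponding basis of $W$. Thus $\|x\|_{n,r}\le q^{ns'}|x|_r$ on $W_r$. Iterating gives $\chi\le s'$.
\end{proof}

\begin{prop}\label{prop:rank}
Let $P_r\subset M\otimes F_r$ be the annihilator of $Z_r^s$.
\begin{enumerate}
\item[(i)] For $m\in M\otimes\Frac\R^{\bd}$, we have $\limsup_{r\to0}\operatorname{dist}_r(m,P_r)\le\operatorname{dist}_0(m,P_0)$.
\item[(ii)] For small $r$, we have $\dim Z_r^s=\dim Z_0^s$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $J_n(r)$ be the maximum of $|\det(\ell_1,\dots,\ell_d)|_r$ over $\ell_i\in\mathcal{L}_n^{\nabla}$. By Cramer's rule, a $d$-tuple attaining it satisfies
\begin{equation}\label{eq:Cramer}
\|x\|^{\nabla}_{n,r}\asymp\max_{i\le d}|\ell_i(x)|_r.
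\end{equation}

(i) We may assume $s<\max\Sigma$. Let $s'$ be the least element of $\Sigma$ greater than $s$, and fix $m_0\in P_0$. Since $m_0$ kills $\ker\nu_{s'}^{\nabla}$, we have on $N_0$
\[
|m_0(x)|_0\ll\nu^{\nabla}_{s'}(x)\ll\Lambda_nq^{-ns'}\|x\|^{\nabla}_{n,0}.
\]
By (\ref{eq:Cramer}), for each $n$ we can therefore write
\begin{equation}\label{eq:span}
m_0=\sum_{i=1}^dc_i\ell_i,\qquad\ell_i\in\mathcal{L}^{\nabla}_n,\quad c_i\in\E,\quad|c_i|_0\ll\Lambda_nq^{-ns'}.
\end{equation}
Approximate the $c_i$ by $c_i'\in\Frac\R^{\bd}$ with the same bound, so that $m_1=\sum c'_i\ell_i$ satisfies $|m_1-m_0|_0\le1/n$. For $x\in Z_r^s$ we have $|\ell_i(x)|_r\ll\Lambda_nq^{ns}|x|_r$, uniformly in $r$. Now $\operatorname{dist}_r(m,P_r)$ is the norm of $m$ as a linear form on $Z_r^s$. Hence
\[
\limsup_{r\to0}\operatorname{dist}_r(m,P_r)\le\max\{|m-m_1|_0,\ C\Lambda_n^2q^{n(s-s')}\}.
\]
Let $n\to\infty$, and take the infimum over $m_0$.

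(ii) After permuting coordinates, $P_0$ is the row space of a matrix $(1\,|\,X_0)$. Choose $X'$ over $\Frac\R^{\bd}$ with $|X'-X_0|_0<\varepsilon<1$. By (i), for small $r$ the rows of $(1\,|\,X')$ are within $\varepsilon$ of $P_r$. So $P_r$ contains the rows of a matrix $(1\,|\,X_r)$ with
\begin{equation}\label{eq:graph}
|X_r-X'|_r\le\varepsilon\max\{1,|X'|_r\}.
\end{equation}
Thus $\dim Z_r^s\le\dim Z_0^s$ for all $s$ and small $r$. In terms of the breaks $\chi_1(r)\le\dots\le\chi_d(r)$ of $Z_r^{\bullet}$, counted with multiplicity, this says $\chi_i(r)\ge\chi_i(0)$.

Fix $r\in[0,\rho]$ and a basis $(x_i)$ adapted to $Z_r^{\bullet}$. Seminorms with the same kernel are equivalent. So (\ref{eq:exp}) gives
\[
\Big\|\sum c_ix_i\Big\|^{\nabla}_{n,r}=q^{o(n)}\max_i|c_i|_rq^{n\chi_i(r)},
\]
uniformly in the $c_i$. With (\ref{eq:Cramer}), this yields
\[
\sum_i\chi_i(r)=\lim_{n\to\infty}n^{-1}\log_qJ_n(r).
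\]
The right side is convex on $[0,\rho]$, and the left side takes finitely many values. So the function is constant on $(0,\rho)$, and this constant is at most its value at $0$. Therefore $\chi_i(r)=\chi_i(0)$ for small $r$.
\end{proof}

\subsection{Analyticity}

The following substitute for Montel's theorem needs no compactness assumption on $K$.

\begin{lem}\label{lem:Montel}
Let $y_n\in(\R^r)^k$ be a sequence which is bounded for $|\cdot|_{r'}$ for each $r'\in(0,r]$. Assume $\limsup_n|y_n|_{r/q}>0$. Then there are a constant $C$ and a non-zero vector $y$, analytic on $e^{-r}<|t|<1$, such that
\[
|c\cdot y|_{r'}\le C\limsup_n|c\cdot y_n|_{r'}\qquad(0<r'<r,\ c\in F_{r'}^k).
\]
\end{lem}
\begin{proof}
Each Laurent coefficient of $y_n$ forms a bounded sequence in $n$. By the bounds at $r$ and $r/q^2$, the terms of degree $i$ tend to $0$ for $|\cdot|_{r/q}$ as $|i|\to\infty$, uniformly in $n$. So some coefficient sequence does not tend to $0$.

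Give $\ell^{\infty}(K)/c_0(K)$ the norm $\limsup$. The closed span of the coefficient sequences in it is a Banach space of countable type. It is therefore finite dimensional or isomorphic to $c_0(K)$ \cite[Proposition 10.4]{Sch}. Hence it has a continuous linear form which is non-zero on some coefficient sequence. Let $C$ be the norm of this form, and define $y$ by applying it coefficientwise.

The inequality is clear when the entries of $c$ are Laurent polynomials. In particular, $y$ is analytic. The inequality extends to rational $c$ by clearing denominators, and to all $c$ by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} (i)]
Put $\mathcal{A}=\R^{\bd}$ under (F), and $\mathcal{A}=\R_{0+}$ otherwise. Let $W\subset N\otimes\Frac\mathcal{A}$ be the smallest subspace such that $W_r\supset Z^s_r$ for all small $r$. It exists because the property is stable under finite intersections.

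The subspace $\{w\in W;\ \partial w\in W\}$ is the kernel of a linear map, so it has the same property. By Proposition \ref{prop:rank} (ii), $\varphi(Z^s_r)$ spans $Z^s_{r/q}$, so the span of $\varphi(W)$ has it too. By minimality, $W$ is stable under $\partial$ and $\varphi$. We claim that
\begin{equation}\label{eq:claim}
W_r=Z_r^s\quad\text{for all small }r.
\end{equation}

Let $w_1,\dots,w_k\in N\otimes\mathcal{A}$ be a basis of $W$. Fix $r$ so small that all of the above is valid at radii $\le r$. Since $W_r$ is $\partial$-stable, it suffices to show that the maximum $s_1$ of $\chi$ on $W_r$ is at most $s$. Suppose $s_1>s$, and put $\sigma_n(r')=\max_i\|w_i\|_{n,r'}$. By (\ref{eq:shift}) and the stability of $W$,
\begin{equation}\label{eq:inner}
\sigma_n(r)\ll\sigma_n(r/q).
\end{equation}
We next show that, with a constant independent of $l\ge0$,
\begin{equation}\label{eq:outer}
\limsup_{n\to\infty}\frac{\sigma_n(r/q^l)}{\sigma_n(r)}\ll\Lambda_l\max_i|w_i|_{r/q^l}.
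\end{equation}
Use Construction \ref{const} at the radius $r$. The $L$-span of $H_l^{-1}W_{r/q^l}$ is the image of that of $H_0^{-1}W_r$ under $\Delta'_{l-1}\cdots\Delta'_0$. It lies in the blocks of index $\le s_1$. Let $U_l\ne0$ be its projection to the block $s_1$, and let $a(l,n)$ be the norm of $\Delta'_{l+n-1}\cdots\Delta'_l$ on $U_l$. The projections of the $H_0^{-1}w_i$ span $U_0$, so $a(0,n)\ll\sigma_n(r)$. For large $n$ the block $s_1$ dominates the lower ones, so
\[
\sigma_n(r/q^l)\ll a(l,n)\max_i|w_i|_{r/q^l}.
\]
Finally, the bounds on $\Delta'_{j,s_1}$ and its inverse give
\[
a(l,n)\le\Lambda_lq^{-ls_1}a(0,n+l)\le\Lambda_l(\Lambda_{n+l}/\Lambda_n)a(0,n).
\]
As $\Lambda_{n+l}/\Lambda_n\to1$, this proves (\ref{eq:outer}).

Choose $\gamma_n\in K$ with $|\gamma_n|\asymp\sigma_n(r)$, and $\ell_n\in\mathcal{L}_n$ with $\max_i|\ell_n(w_i)|_{r/q}\asymp\sigma_n(r/q)$. By (\ref{eq:inner}), (\ref{eq:outer}) and convexity, Lemma \ref{lem:Montel} applies to $y_n=(\ell_n(w_i)/\gamma_n)_i$. The resulting $y\ne0$ has entries in $\mathcal{A}$, by (\ref{eq:outer}) and convexity. If $r'<r$ and $x=\sum c_iw_i\in Z^s_{r'}$, then
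\[
|c\cdot y_n|_{r'}\ll\|x\|_{n,r'}/\sigma_n(r)\le q^{n(s-s_1)+o(n)}\to0.
\]
Hence $c\cdot y=0$. The hyperplane of $W$ defined by $y$ contradicts the minimality of $W$. This proves (\ref{eq:claim}).

Put $Z^s=W$, and let $P^s(M)$ be its annihilator. By (\ref{eq:graph}), $P^s(M)$ tends to $P^s(M_{\E})$. If $W'$ is the annihilator of another $(\varphi,\nabla)$-stable subspace with this limit, then $W'_r\subset Z_r^s$ by Lemma \ref{lem:tend}. The dimensions are equal, which gives the uniqueness.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{B} (ii) and (iii)]
Put $V=\Sol(M)$ and $V^s=\Sol^s(M)$. Fix a small $r_0$ at which all elements of $V$ converge, and put $r_n=r_0/q^n$. Using a basis $(e_a)$ of $D$, write $g\in V$ as
\[
g=\sum_{a,i}g_{a,i}\otimes e_a(\log t)^i,\qquad g_{a,i}\in N\otimes\R^{r_0}.
\]
By Lemma \ref{lem:upper} for $D$ and $D^{\vee}$, the matrix of $\varphi^n$ on $D$ and its inverse are bounded at $r_n$, uniformly in $n$. We have $\varphi^n(\log t)=q^n\log t+\beta_n$, where
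\[
\beta_n=\sum_{j<n}q^{n-1-j}\varphi^j(\log(\varphi(t)/t^q)),\qquad|\beta_n|_{r_n}\ll1.
\]
Moreover $|q^n\log t|_{r_n}=1/r_0$. Therefore
\begin{equation}\label{eq:coord}
|\varphi^ng|_{r_n}\asymp\max_{a,i}\|g_{a,i}\|_{n,r_0}\qquad(g\in V).
\end{equation}
Since $g$ is horizontal, the $g_{a,i}$ span a $\partial$-stable subspace of $N_{r_0}$. So, by (\ref{eq:claim}), the seminorm $g\mapsto\max_{a,i}\nu_s(g_{a,i})$ has kernel $V^{<s}$. It is thus equivalent to any norm on $V/V^{<s}$.

Let $0\ne f\in V$, and let $f=\sum f_{\mu}$ be its decomposition by Frobenius slopes. Put
\[
\lambda(f)=\max\{\mu+s;\ s\in\Sigma,\ f_{\mu}\notin V^{<s}\}.
\]
The $\varphi$-module $V/V^{<s}$ is the sum of its pure parts. So the norm of $\varphi^{-n}f$ in it is $\asymp\max\{q^{n\mu};\ f_{\mu}\notin V^{<s}\}$. Applying (\ref{eq:coord}) and (\ref{eq:exp}) to $g=\varphi^{-n}f$, we get
\[
\Lambda_n^{-1}q^{n\lambda(f)}\ll|f|_{r_n}\ll\Lambda_nq^{n\lambda(f)}.
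\]
The function $u(r)=\log|f|_r$ is convex. Hence, for $r\in[r_{n+1},r_n]$,
\[
u(r_n)-|u(r_{n-1})-u(r_n)|\le u(r)\le\max\{u(r_n),u(r_{n+1})\}.
\]
This gives $|f|_r=r^{-\lambda(f)+o(1)}$, and $|f|_r\asymp r^{-\lambda(f)}$ if $\Lambda_n$ is bounded.

Finally, $\lambda(f)\le\lambda$ means that $f_{\mu}\in V^{\lambda-\mu}$ for all $\mu$. This says exactly that $f\in\sum_sS_{\lambda-s}(V^s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Enlarge $K$ to $K'$ as in Remark \ref{rem:bc}. Then $\Sol(M)\otimes K'$ is a $\varphi$-submodule of the new solution space, and both filtrations of $\Sol(M)$ are induced from the new ones. So we may assume that $\varphi_K$ is bijective.

By Lemma \ref{lem:criterion}, $\Sol^s(M)$ is zero for $s<\lambda_{\max}$. It is $\Sol(M)$ for $s\ge\lambda_{\max}$. So Theorem \ref{B} (ii) gives $\Sol_{\lambda}(M)\subset S_{\lambda-\lambda_{\max}}(\Sol(M))$.

Conversely, let $f\in S_{\lambda-\lambda_{\max}}(\Sol(M))$. Then $|\varphi^{-n}f|_{r_0}\ll q^{n(\lambda-\lambda_{\max})}$. By (\ref{eq:coord}) and Lemma \ref{lem:upper} for $N$, we get $|f|_{r_n}\ll q^{n\lambda}$. By convexity, $f\in\Sol_{\lambda}(M)$.
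\end{proof}

\part{Semicontinuity and right continuity}

\section{Dwork's conjecture over an arbitrary field}\label{sec:Dwork}

\begin{proof}[Proof of Theorem \ref{Dthm}]
We may assume that $\varphi_K$ is bijective. We keep the notation of part I, and write $\deg$ for the sum of the slopes. Over $\Frac\R_{\log}$, the differential module $N$ is trivial, hence so is $Z^s$. Thus $\dim V^s=\dim Z^s=\dim Z^s_0$. By Theorem \ref{B}, the log-growth slopes of $M$ are the numbers $s+\mu$, where $\mu$ runs over the slopes of $V^s/V^{<s}$.

\medskip\noindent$\bullet$ The generic polygon

Let $\E'$ be the completion of $\varinjlim_{\varphi}\E$. We apply Theorem \ref{B} to $\tau^*M_{\E}$, with coefficient field $\E'$ and variable $z$. This module has a full set of solutions on the open unit disc, by Dwork's trick: the identity $Y=\tau(A)\varphi(Y)A^{-1}$ propagates convergence. Let $\mathfrak{E}$ be the field playing the role of $\E$. We claim that
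\[
P^s(M_{\E}\otimes_{\tau}\mathfrak{E})=P^s(M_{\E})\otimes_{\tau}\mathfrak{E}.
\]
The inclusion $\subset$ holds because $\tau$ is isometric and so preserves slopes.

For the other inclusion, note that the $z^j$ with $j<q$ are orthonormal over $\varphi(\mathfrak{E})$. Since $t\in\E'=\varphi(\E')$, so are the $\tau(t)^j=(t+z)^j$. The proof of Lemma \ref{lem:forms} therefore applies over $\mathfrak{E}$, with the forms $\tau(\ell)$ and the derivation $(t+z)d/dz$. Let $y$ lie in a $(\varphi,\nabla)$-submodule of $N_0\otimes_{\tau}\mathfrak{E}$ with slopes $\ge-s$. Then $|\tau(\ell)(y)|\ll q^{ns}$ for $\ell\in\mathcal{L}_n^{\nabla}$. By (\ref{eq:span}), $y$ is killed by $P^s(M_{\E})$. The claim follows.

By uniqueness, $P^s(\tau^*M_{\E})$ is spanned by $\tau^*P^s(M_{\E})$. Evaluation at $z=0$ identifies $\Sol^s(\tau^*M_{\E})$ with $Z_0^s\otimes\E'$. So the generic log-growth slopes are the numbers $s+\mu$, where $\mu$ runs over the slopes of $Z_0^s/Z_0^{<s}$.

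It remains to show that the Frobenius Newton polygon of $V^s/V^{<s}$ lies on or above that of $Z_0^s/Z_0^{<s}$, with the same endpoints. Indeed, this relation is preserved by shifts and by unions of slope multisets.

\medskip\noindent$\bullet$ The endpoints

We show that $\deg V^s=\deg Z_0^s$. Let $w$ be the exterior product of a basis of $V^s$. Its leading coefficient in $\log t$ is a horizontal vector in the same line $\det Z^s$, so $w$ does not involve $\log t$. Being horizontal, $w$ has no zeros. The line $\det Z^s$ has a generator with coordinates in $\R_{0+}$, and this generator must be $hw$ with $h\in\R$. Since $|h|_r$ is bounded below, the coordinates of $w$ lie in $\R_{0+}$.

Choose a coordinate $w_1$ such that $w/w_1$ tends to a generator of $\det Z_0^s$. Write $\varphi w=cw$, so that $|c|=q^{-\deg V^s}$. Then
\[
|c|\,\frac{|w_1|_{r/q}}{|w_1|_r}=\frac{|\varphi(w/w_1)|_{r/q}}{|w/w_1|_{r/q}}\longrightarrow q^{-\deg Z_0^s}.
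\]
As $|w_1|_r=r^{o(1)}$, the limit of $|w_1|_{r/q}/|w_1|_r$ can only be $1$.

\medskip\noindent$\bullet$ The inequality

Let $V^{<s}\subset U\subset V^s$ be a $\varphi$-submodule, and put $j=\dim U/V^{<s}$. Let $\beta$ be the sum of the $j$ smallest slopes of $Z_0^s/Z_0^{<s}$, and let $w$ be the exterior product of a basis of $U$. The coefficients of $w$ in $\log t$ lie in $\det Z^{<s}\wedge\bigwedge^jZ^s$. This $\varphi$-stable space tends to a module whose smallest slope is $\deg Z_0^{<s}+\beta$. Apply Lemma \ref{lem:tend} and (\ref{eq:coord}) to the corresponding exterior power of $M$. We obtain
\[
q^{-n\deg U}|w|_{r_n}=|\varphi^nw|_{r_n}\le q^{-n(\deg Z_0^{<s}+\beta)+o(n)}.
\]
Since $|w|_{r_n}$ is bounded below and $\deg V^{<s}=\deg Z_0^{<s}$, this gives $\deg(U/V^{<s})\ge\beta$. Now let $U/V^{<s}$ run over the steps of the slope filtration.
\end{proof}

\section{Failure of right continuity}\label{sec:counter}

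In this section, $K$ is not discretely valued and $\varphi(t)=t^q$. We put $B=K[\![t]\!]_0$. Theorem \ref{C} will follow from the next result.

\begin{prop}\label{prop:counter}
There exist $a,b\in B$, $\pi\in K^{\times}$, and an unbounded analytic function $g\in\R_{0+}$ on the open unit disc, such that
\begin{equation}\label{eq:Frob}
g=a\varphi(g)+b\varphi^2(g)+\pi\varphi^3(g).
\end{equation}
Moreover, the matrix
\[
A=\begin{pmatrix}a&b&\pi\\1&0&0\\0&1&0\end{pmatrix}
\]
satisfies $|A|_0|A^{-1}|_0<q$.
\end{prop}

The zeros of $g$ will cluster along chains of Frobenius preimages. Along the $\nu$-th chain, the size of the clusters rises from $0$ to $\nu$ and falls back to $0$. This chain contributes about $\nu^2\cdot\nu^{-3}$ to $\log|g|$, and the sum diverges. The coefficients $a,b$ need to be prescribed only to a fixed order at each cluster. That costs about $\nu\cdot\nu^{-3}$, and the sum converges. On the clusters, (\ref{eq:Frob}) imitates the recurrence of the polynomials
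\[
Q_0=1,\qquad Q_1=\xi,\qquad Q_{k+1}=\xi Q_k+Q_{k-1}.
\]

\subsection{Clusters}

Let $m$ be a large integer, and let $\theta\in K$ satisfy $0<\vartheta=|\theta|<1$. In the rest of the proof, $O(Y)$ denotes a quantity of norm at most $\vartheta^{-c}Y$, where $c$ is an absolute constant, independent of $m$ and $\theta$. We will only need $m$ to exceed an absolute constant.

Let $\delta>0$. Since $|K^{\times}|$ is dense, we can choose $c_{\nu}\in K$ for $\nu\ge1$ such that
\[
\eta_{\nu}=-\log|c_{\nu}|\in[\delta\nu^{-3},2\delta\nu^{-3}],
\]
and such that $\eta_{\nu}/\eta_{\nu'}\notin q^{\mathbb{Z}}$ for $\nu\ne\nu'$. Let $\alpha$ run over the pairs $(\nu,j)$ with $0\le j\le2\nu$, and write $\alpha-i=(\nu,j-i)$. Put
\[
G_{\alpha}=\varphi^j(1-t^{q^{\nu}}/c_{\nu}),\quad\xi_{\alpha}=G_{\alpha}/\varphi^j(\theta),\quad n_{\alpha}=q^{\nu+j},\quad r_{\alpha}=\eta_{\nu}/n_{\alpha}.
\]
The zeros of $G_{\alpha}$ lie on the circle $|t|=e^{-r_{\alpha}}$, and these circles are distinct. We have $|G_{\alpha}|_r=\max\{1,e^{\eta_{\nu}-n_{\alpha}r}\}$. Put
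\[
\kappa=\exp\Big((2m+2)\sum_{\nu}(2\nu+1)\eta_{\nu}\Big).
\]
We take $\delta$ so small that $\kappa^2\vartheta\le1$.

Let $k_{\alpha}=\min\{j,2\nu-j\}$. Let $k'_{\alpha}=k_{\alpha-1}$ for $j\ge1$, and $k'_{\alpha}=0$ for $j=0$. The products
\[
g_*=\prod_{\alpha}G_{\alpha}^{k_{\alpha}},\qquad h_*=\varphi(g_*)=\prod_{\alpha}G_{\alpha}^{k'_{\alpha}}
\]
converge on the open unit disc. The function $g_*$ is unbounded, because $\sum\nu^2\eta_{\nu}=\infty$. We have $|k_{\alpha}-k'_{\alpha}|\le1$, so
\[
1\le|g_*|_r/|g_*|_{qr}=|g_*/h_*|_r\le\kappa.
\]
The differences $k_{\alpha}-k'_{\alpha}$ sum to zero on each chain. By dominated convergence, the ratio tends to $1$ as $r\to0$. Hence $g_*\in\R_{0+}$.

Let $\mathcal{O}_{\alpha}$ be the ring of Laurent series converging on $|t|=e^{-r_{\alpha}}$. Expressing $t^{n_{\alpha}}$ in terms of $\xi=\xi_{\alpha}$ gives a homomorphism of norm at most $1$ from $\mathcal{O}_{\alpha}$ to the Banach algebra
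\[
C_{\alpha}=\bigoplus_{0\le l<n_{\alpha}}t^lK\langle\xi\rangle,\qquad\Big|\sum_lt^lf_l\Big|_{\alpha}=\max_le^{-lr_{\alpha}}|f_l|.
\]
Here $K\langle\xi\rangle$ is the Tate algebra with its Gauss norm. We use the following properties, in which ``degree'' refers to $\xi$.
\begin{enumerate}
\item[$\bullet$] We have $|G_{\alpha}f|_{\alpha}=\vartheta|f|_{\alpha}$, and $|uf|_{\alpha}=|u|_{r_{\alpha}}|f|_{\alpha}$ for $u\in\mathcal{O}_{\alpha}^{\times}$.
\item[$\bullet$] The map $\varphi:C_{\alpha-1}\to C_{\alpha}$ is an isometry sending $\xi$ to $\xi$.
\item[$\bullet$] Multiplication by a monic polynomial in $\mathbb{Z}[\xi]$ is isometric. Taking the remainder modulo such a polynomial does not increase the norm.
\item[$\bullet$] We have $\mathcal{O}_{\alpha}/(G_{\alpha}^k)=C_{\alpha}/(\xi^k)$.
\end{enumerate}
The elements $w_{\alpha}=g_*/\xi_{\alpha}^{k_{\alpha}}$ and $w'_{\alpha}=h_*/\xi_{\alpha}^{k'_{\alpha}}$ are units of $\mathcal{O}_{\alpha}$. They satisfy $(w_{\alpha}/w'_{\alpha})^{\pm1}=O(1)$, and $w'_{\alpha}=\varphi(w_{\alpha-1})$ for $j\ge1$.

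For an analytic function $f$ on the open unit disc, put
\[
\|f\|_G=\sup_{r>0}|f/h_*|_r,\qquad\|f\|=\max\Big\{\|f\|_G,\ \sup_{\alpha}|f/w'_{\alpha}|_{\alpha}\Big\}.
\]
Let $H$ be the Banach $B$-module of those $f$ with $\|f\|<\infty$. We have $|w'_{\alpha}|_{r_{\alpha}}=\vartheta^{k'_{\alpha}}|h_*|_{r_{\alpha}}$ and $|h_*|_{qr}\le|h_*|_r$. Hence $\|\varphi(f)\|\le\vartheta^{-1}\|f\|$; note that the terms with $j=0$ are dominated by $\|\cdot\|_G$.

\subsection{Gluing and division}

Put $\Pi_{\alpha}=t^{n_{\alpha}}\prod_{\beta\ne\alpha}G_{\beta}^m$. Let $\epsilon_{\alpha}$ be $\Pi_{\alpha}$ times the Weierstrass remainder of $\Pi_{\alpha}^{-1}\in\mathcal{O}_{\alpha}$ modulo $G_{\alpha}^m$. A polynomial of degree $<mn_{\alpha}$ in $t$ satisfies $|\cdot|_0\le e^{m\eta_{\nu}}|\cdot|_{r_{\alpha}}$. Therefore
\[
\epsilon_{\alpha}\equiv1\bmod G_{\alpha}^m,\qquad\epsilon_{\alpha}\equiv0\bmod G_{\beta}^m\ \ (\beta\ne\alpha),\qquad|\epsilon_{\alpha}|_r\le\kappa e^{-\eta_{\nu}-n_{\alpha}r}.
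\]

Let $E=(E_{\alpha})$ be a bounded family with $E_{\alpha}\in C_{\alpha}$ of degree $\le k_{\alpha}$, and put $|E|=\sup|E_{\alpha}|_{\alpha}$. Each $E_{\alpha}$ is a polynomial in $t$. The series
\[
\Gamma(E)=g_*\sum_{\alpha}\epsilon_{\alpha}E_{\alpha}\xi_{\alpha}^{-k_{\alpha}}
\]
converges on the open unit disc. Since $|\xi_{\alpha}|_r\ge\vartheta^{-1}$ for all $r$, the properties of $\epsilon_{\alpha}$ give
\begin{equation}\label{eq:glue}
|\Gamma(E)/g_*|_r\le\kappa|E|,\qquad|\Gamma(E)/w_{\alpha}-E_{\alpha}|_{\alpha}\le\kappa\vartheta^m|E|.
\end{equation}
If all degrees are $<k_{\alpha}$, the first bound improves to $\kappa\vartheta|E|$. We define $\Gamma'$ in the same way from $h_*$ and $k'_{\alpha}$. It satisfies the same bounds, with $h_*$ and $w'_{\alpha}$.

Write $Q_{\alpha}=Q_{k_{\alpha}}$ and $Q'_{\alpha}=Q_{k'_{\alpha}}$. Our approximate solution is
\[
g_0=g_*+\Gamma\big((Q_{\alpha}-\xi^{k_{\alpha}})_{\alpha}\big),\qquad h_0=\varphi(g_0).
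\]
By (\ref{eq:glue}), $|g_0/g_*-1|_r\le\kappa\vartheta<1$. Moreover, $g_0/w_{\alpha}-Q_{\alpha}$ and, for $j\ge1$, $h_0/w'_{\alpha}-Q'_{\alpha}$ have norm at most $\kappa\vartheta^m$ in $C_{\alpha}$. In particular, $\|h_0-h_*\|_G\le\kappa\vartheta$ and $\|h_0-h_*\|\le1$.

For $f\in H$, let $\Rem f$ be the family of remainders of $f/w'_{\alpha}$ modulo $Q'_{\alpha}$. Its components with $j\le1$ vanish.

\begin{lem}[division]\label{lem:division}
For $f\in H$ there is $a\in B$, depending additively on $f$, such that $|a|_0\le\|f\|$ and
\[
\|f-ah_0\|\le\max\{|\Rem f|,\ \kappa\vartheta^m\|f\|\}.
\]
\end{lem}
\begin{proof}
Let $\Tr f$ be the family of remainders of $f/w'_{\alpha}$ modulo $\xi^{k'_{\alpha}}$. By (\ref{eq:glue}), $\Tr\circ\Gamma'$ is an isometric automorphism of the space of bounded families of degrees $<k'_{\alpha}$. The function
\[
f-\Gamma'(\Tr\circ\Gamma')^{-1}\Tr f
\]
has zero truncation, so it is divisible by $h_*$. Call the quotient $\pr(f)$. Then $|\pr(f)|_0\le\max\{\|f\|_G,\kappa\vartheta\|f\|\}$.

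For $a\in B$, the element $\pr(ah_0)-a=\pr(a(h_0-h_*))$ has norm at most $\kappa\vartheta|a|_0$. So there is a unique $a\in B$ with $\pr(ah_0)=\pr(f)$, and $|a|_0\le\|f\|$. Thus $f-ah_0=\Gamma'(E)$, where $E$ has degrees $<k'_{\alpha}$ and $|E|\le\|f\|$. Applying $\Rem$ gives $|\Rem f-E|\le\kappa\vartheta^m\|f\|$. We conclude by $\|\Gamma'(E)\|\le|E|$.
\end{proof}

\subsection{Construction of the equation}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
For $f\in H$, write $f_{\alpha}=f/w_{\alpha}\in C_{\alpha}$.

\medskip\noindent$\bullet$ The approximate equation

For $j\ge2$, the recurrence for the $Q_k$ gives
\[
Q_{\alpha}=x_{\alpha}Q_{\alpha-1}+Q_{\alpha-2},\qquad x_{\alpha}=\begin{cases}\xi&\text{if }j\le\nu,\\0&\text{if }j=\nu+1,\\-\xi&\text{if }j\ge\nu+2.\end{cases}
\]
There are $a_0,b\in B$ of norm $O(1)$ such that, for $j\ge2$,
\[
a_0\equiv x_{\alpha}w_{\alpha}/\varphi(w_{\alpha-1}),\qquad b\equiv w_{\alpha}/\varphi^2(w_{\alpha-2})\pmod{G_{\alpha}^m}.
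\]
Indeed, the right sides are $O(1)$ in $\mathcal{O}_{\alpha}$. It suffices to multiply their Weierstrass remainders by $\epsilon_{\alpha}$ and to sum.

Put $Lf=f-a_0\varphi(f)-b\varphi^2(f)$. This additive operator on $H$ has norm $O(1)$, and for $j\ge2$,
\begin{equation}\label{eq:local}
(Lf)_{\alpha}=f_{\alpha}-x_{\alpha}\varphi(f_{\alpha-1})-\varphi^2(f_{\alpha-2})+O(\vartheta^m\|f\|).
\end{equation}
In particular, $(Lg_0)_{\alpha}=O(\vartheta^m)$ for $j\ge2$. By Lemma \ref{lem:division}, $Lg_0=a_1h_0+O(\vartheta^m)$ in $H$, with $a_1=O(1)$. Reading this in $C_{\alpha}$ gives $|a_1|_{\alpha}=|a_1Q'_{\alpha}|_{\alpha}=O(\vartheta^m)$ for $j\ge2$. So we may replace $a_0$ by $a_0+a_1$ without affecting (\ref{eq:local}). We then have
\[
\|Lg_0\|=O(\vartheta^m).
\]

\medskip\noindent$\bullet$ The linearized equation

We show that $\Psi:H\oplus B\to H$, $(f,a')\mapsto Lf-a'h_0$, has an additive right inverse of norm $O(1)$. Let $v\in H$. Put $E_{\alpha}=0$ for $j\le1$. For $j\ge2$, define $E_{\alpha}$ inductively as the remainder of
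\[
v_{\alpha}+x_{\alpha}\varphi(E_{\alpha-1})+\varphi^2(E_{\alpha-2})
\]
modulo $Q'_{\alpha}$. Its degree is at most $k'_{\alpha}-1\le k_{\alpha}$. By the ultrametric inequality, $|E|\le\sup|v_{\alpha}|_{\alpha}=O(\|v\|)$, however long the chains are.

Put $f=\Gamma(E)$. By (\ref{eq:glue}) and (\ref{eq:local}), $\Rem(Lf-v)=O(\vartheta^m\|v\|)$. Lemma \ref{lem:division} gives $a'=O(\|v\|)$ with
\[
\Psi(f,a')=v+O(\vartheta^m\|v\|).
\]
For large $m$, the error is a contraction in $v$. A geometric series then gives the desired right inverse $\Psi^{-1}$.

\medskip\noindent$\bullet$ The exact equation

Put $\pi=\theta^m$. The pair $g=g_0+f$, $a=a_0+a'$ satisfies (\ref{eq:Frob}) as soon as
\[
(f,a')=\Psi^{-1}\big(-Lg_0+a'\varphi(f)+\pi\varphi^3(g_0+f)\big).
\]
On the closed ball of radius $\vartheta^{m/2}$ in $H\oplus B$, the right side has norm $O(\vartheta^m)$ and Lipschitz constant $O(\vartheta^{m/2})$. So it has a fixed point once $m$ exceeds an absolute constant. Then $|g|_r=|g_*|_r$ for all $r>0$. Thus $g$ is unbounded and lies in $\R_{0+}$.

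Finally, $|A|_0|A^{-1}|_0=O(\vartheta^{-m})$. With $m$ fixed, this is less than $q$ if $\vartheta$ was chosen close enough to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $A\in\mathrm{GL}_d(B)$ satisfy $|A|_0|A^{-1}|_0<q$. By the contraction principle, there is a matrix $G$ over $B$ with
\[
G=\frac{dA}{dt}A^{-1}+qt^{q-1}A\varphi(G)A^{-1}.
\]
This equation says that $x\mapsto A\varphi(x)$ and $\nabla x=(dx/dt-Gx)dt$ make $N=B^d$ a $(\varphi,\nabla)$-module. Put $M=N^{\vee}$.

Take $A$ from Proposition \ref{prop:counter}. The vector $w={}^t(g,\varphi(g),\varphi^2(g))$ satisfies $w=A\varphi(w)$. So $y=dw/dt-Gw$ satisfies $y=qt^{q-1}A\varphi(y)$. Comparing orders at $t=0$ gives $y=0$. Thus $w$ is a solution of $M$ which lies in $\Sol_{\varepsilon}(M)$ for all $\varepsilon>0$, but not in $\Sol_0(M)$.

Next let $0<\lambda<1/2$. Since $|K^{\times}|$ is dense, there is $a\in tB$ with $|a|_0=q^{\lambda}$. Take $A=\left(\begin{smallmatrix}a&1\\1&0\end{smallmatrix}\right)$. As $|A_n|_0=q^{n\lambda}$ and $\det A=-1$, the slopes of $M_{\E}$ are $\pm\lambda$. By Dwork's trick, $\Sol(M)\cong N/tN$, which is pure of slope $0$. By Theorem \ref{B}, every non-zero solution has $\lambda(f)=\pm\lambda$. Since $|f|_r$ is bounded below, $\lambda(f)=\lambda$.
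\end{proof}

\begin{rem}
The rank $3$ in Theorem \ref{C} is minimal. Let $M$ have rank at most $2$ over $K[\![t]\!]_0$. If $M$ is PBQ, its log-growth filtration is right continuous by Theorem \ref{A}. Otherwise all solutions of $\tau^*M_{\E}$ are bounded. Then the matrices of $\nabla(d/dt)^n/n!$ are bounded for $|\cdot|_0$, hence at $t=0$. So all solutions of $M$ are bounded.
\end{rem}

\end{document}
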